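# Optimal resources for a semi-autonomous eigensolver

Claude

*Autonomous unpublished manuscript*

## Abstract

Finding the eigenvectors of an unknown observable from the evolution it generates is a basic task for a quantum device. Semi-autonomous eigensolvers do this with single-shot measurements and a feedback loop, but without a guarantee of convergence. In this work, we give a protocol of this kind with a proven guarantee, and we determine the resources that the task requires. For a $d$-level evolution with eigenvalues $z_j$, the cost of obtaining all eigenvectors with fidelity $1-\epsilon^2$ is set by $\Gamma=\sum_{j\ne k}|z_j-z_k|^{-1}$. The protocol uses the evolution $\Gamma/\epsilon$ times, up to a power of $\ln d$, and needs no ancilla, inverse or controlled evolution. For every spectrum and all sufficiently small $\epsilon$, any strategy needs $\Omega(\Gamma/\epsilon)$ uses. In terms of the smallest gap $\Delta$, the optimal cost at high precision is $\Theta(d\ln d/(\epsilon\Delta))$, compared with the $O(d^2/(\epsilon\Delta))$ given by optimal process tomography.

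## 1. Introduction

A machine that learns from interactions probes its environment and corrects its own state according to the response. When the environment is a quantum system, each measurement reveals little, and the number of interactions becomes the central resource.

Eigensolvers are a natural test of this idea. Variational methods optimize expectation values, each of which takes many shots [1,2]. Albarrán-Arriagada *et al.* [3] proposed instead a reinforcement-learning eigensolver driven by single shots. Pan *et al.* [4] ran it on IBM processors, reaching fidelities over 0.97 with about 200 shots for one qubit and over 0.91 with about 1500 shots for two qubits. They note that convergence is not ensured. Olivera-Atencio *et al.* [5] extended the method to learn all eigenvectors together and tested it numerically on up to six qubits.

The best guarantees we know of come from tomography. Haah, Kothari, O'Donnell and Tang [6] learn a $d$-level unitary to error $\rho$ with $\Theta(d^2/\rho)$ uses, which is also possible with parallel uses [7]. Diagonalizing the estimate gives the eigenvectors to error $\epsilon$ with $O(d^2/(\epsilon\Delta))$ uses. Shadow estimation obtains individual matrix elements with $O(d^{3/2}/\rho)$ uses [8]. Inserted in first-order perturbation theory, this would give about $d^{3/2}/(\epsilon\Delta)$ at very high precision. Given a copy of a gapped ground state and controlled evolution, that one state can be learned in time $\tilde O(d/(\epsilon\Delta))$ [9].

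In this paper, we obtain all $d$ eigenvectors with $\tilde O(d/(\epsilon\Delta))$ uses, and with fewer when small gaps are rare. We also prove a lower bound for every spectrum and attain it up to a constant at high precision. To our knowledge, these bounds are new.

Several ingredients are borrowed. We amplify a residual error as in Ref. [6] and suppress couplings with random signs as in Ref. [10]. Related work treats nearly block-diagonal unitaries [11] and learns states scale by scale [12]. Our error analysis is an iterated Schrieffer–Wolff transformation [13]. The lower bound builds on the Fourier view of the Heisenberg limit [14], and the matching strategy adapts gradient estimation [15,16].

## 2. Methods

### 2.1 Basics on the black-box eigenproblem

As in Ref. [4], the environment is an unknown observable $\mathcal O$ in dimension $d\ge2$, available through

$$E=e^{-i\mathcal O\tau}=\sum_j z_j|\mathcal E_j\rangle\langle\mathcal E_j| .\tag{1}$$

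The agent must output a classical description of a unitary $D$. We call $D$ *$\epsilon$-accurate* if, after relabeling,

$$\mathcal F_j=|\langle\mathcal E_j|D|j\rangle|^2\ge1-\epsilon^2\quad\text{for all }j.\tag{2}$$

The cost $N$ is the total number of uses of $E$. In Ref. [4] it equals the number of shots. Known gates are free, and all operations are noiseless.

We assume distinct $z_j$ and define $g_{jk}=|z_j-z_k|$, $\Delta_j=\min_{k\neq j}g_{jk}$, $\Delta=\min_j\Delta_j$, and

$$\Gamma=\sum_{j\ne k}\frac1{g_{jk}},\qquad \Gamma_*=\Gamma+\ln d\sum_j\frac1{\Delta_j}.\tag{3}$$

Throughout, $C$ and $c$ are positive universal constants that may change between lines. On either side of a level, within half a turn, its $m$th neighbor is at distance at least $2m\Delta/\pi$. Together with the definitions, this gives

$$\max\Big\{\frac{d^2}4,\frac2\Delta\Big\}\le\Gamma\le\Gamma_*\le\min\Big\{(1+\ln d)\Gamma,\ \frac{Cd\ln d}{\Delta}\Big\}.\tag{4}$$

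### 2.2 Feedback protocol

The inputs are $\epsilon$, a failure probability $\delta$, and a number $G\ge\Gamma_*$. We fix a large universal integer $q$, then a large constant $C_0$, and set

$$L=1+\lceil\log_qd^2\rceil,\quad R=\Big\lceil C_0\Big(\frac{\sqrt L}\epsilon+L^2\Big)\Big\rceil,\quad \eta=\frac1{q^2R},\quad \ell=\ln\frac{4dL}\delta .\tag{5}$$

Stage $s=1,\dots,L$ has an evolution length and a range amplitude

$$t_s=q^{s-1}\lceil G/d^2\rceil,\qquad w_s=\frac{2\pi}{q^2t_s}.\tag{6}$$

The agent holds a basis $D_s$, a diagonal unitary $V_s$ of estimated eigenvalues, and a set of *active* labels. Initially all labels are active. The single-register routine of Ref. [6], run with failure probability $\delta/2$, supplies an estimate $D_1V_1D_1^\dagger$ within $\eta/(2t_1)$ of $E$ up to a phase.

In stage $s$ we cut the unit circle into half-open arcs of width $w_s$. We do this twice, with the second grid shifted by $w_s/2$. Each grid sorts the active labels into *blocks* according to their entries in $V_s$, and each inactive label is a block by itself. This defines partitions $p=1,2$. Partition $p=0$ consists of single labels. The map $\mathcal P_p$ deletes the matrix elements between different blocks of partition $p$.

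The policy has three steps.

*Interaction:* For a chosen partition, the input state evolves under

$$B=(Z_RAZ_R)\cdots(Z_1AZ_1),\qquad A=V_s^{-t_s}D_s^\dagger E^{t_s}D_s .\tag{7}$$

Each $Z_r$ multiplies every block by an independent random sign, drawn anew in each shot.

*Information extraction:* We draw independent uniform phase factors $\xi_k$ and make a single-shot measurement in the basis $d^{-1/2}\sum_k\xi_ke^{2\pi iky/d}|k\rangle$. The outcome $y$ is stored as the vector $\zeta_k=\xi_ke^{2\pi iky/d}$. The shots fill three matrices, whose other entries are zero.

- For $p=1,2$, take each label $j$ in a block of size $m\ge2$ and run $\lceil C_0(m+\ell)\rceil$ shots with input $|j\rangle$. For $k\ne j$ in that block, $(H_p)_{kj}$ is the average of $\zeta_k\bar\zeta_j$.
- For $p=0$, fix an active label $o$. For each other active $j$, run $\lceil C_0(1+\ell)\rceil$ shots with input $(|o\rangle+|j\rangle)/\sqrt2$. Then $(H_0)_{jj}$ is the average of $2i\,\mathrm{Im}(\zeta_j\bar\zeta_o)$.

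*Action:* We form

$$H=H_0+H_1+H_2-\mathcal P_1H_2,\qquad \hat Y=\frac{H-H^\dagger}{2Rt_s}.\tag{8}$$

We diagonalize $V_se^{\hat Y}=uV_{s+1}u^\dagger$, with $u$ acting only on active labels, and put $D_{s+1}=D_su$.

The reward is given at the start of each stage: a label that is alone in its block in both grids becomes inactive for good. The value function is the number of active labels. When it reaches zero, the protocol outputs $D_s$.

## 3. Results

### 3.1 Single-register case

An error $\rho$ in the matrix element between levels $j$ and $k$ tilts their eigenvectors by about $\rho/g_{jk}$. Only close pairs therefore need precise estimates. The protocol stops paying for a pair once $w_s$ falls below its gap, which leads to the following bound (see Appendix B).

**Theorem 1.** *Let $0<\epsilon,\delta\le1/3$ and $G\ge\Gamma_*$. With probability at least $1-\delta$, the protocol outputs an $\epsilon$-accurate basis after*

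$$N\le C\,G\Big(\frac{\sqrt{\ln d}}{\epsilon}+\ln^2d\Big)\ln\frac1\delta\tag{9}$$

*uses of $E$. Its feedback stages take $O(d^2\ln d\,\ln(1/\delta))$ shots in total, whatever the value of $\epsilon$.*

By Eq. (4), a lower bound on $\Delta$ is enough to choose $G$. Appendix B also treats an unknown $G$ and degenerate spectra.

### 3.2 General case

A general strategy may use ancillas, joint measurements and any form of adaptivity. Such strategies can improve on Theorem 1 only by a power of $\ln d$ (see Appendix C).

**Theorem 2.** *Fix any distinct $z_1,\dots,z_d$ on the unit circle, and let $\epsilon\le c/\ln^3d$. Suppose that a strategy with at most $N$ uses is $\epsilon$-accurate with probability at least $2/3$ for every $E$ with this spectrum. Then*

$$N\ge c\,\Gamma/\epsilon .\tag{10}$$

*This holds even if the strategy knows the spectrum and may use $E^\dagger$ and the controlled versions of $E$ and $E^\dagger$.*

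At high precision, ancillas close the remaining gap (see Appendix D).

**Theorem 3.** *Let $\epsilon\le c/d^4$. A strategy with ancillas, given only $G$, is $\epsilon$-accurate with probability at least $2/3$ after $CG/\epsilon$ uses*

*(a) of $E$ and $E^\dagger$, if $G\ge\Gamma$;*

*(b) of $E$ alone, if $G\ge\Gamma_*$.*

With inverse access, the optimal cost is thus $\Theta(\Gamma/\epsilon)$ for every spectrum. Equally spaced levels have $g_{jk}\le|j-k|\Delta$, so that $\Gamma\ge cd\ln d/\Delta$. Combining this with Eq. (4) and Theorems 2 and 3(b) settles the worst case.

**Corollary.** *Let $0<\Delta\le2\sin(\pi/d)$ and $\epsilon\le c/d^4$. Over all $E$ whose gaps are at least $\Delta$, the optimal cost, with or without inverse and controlled access, is*

$$N=\Theta\Big(\frac{d\ln d}{\epsilon\Delta}\Big).\tag{11}$$

### 3.3 Three test spectra

We compare the bounds on three environments.

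1. Take $z_j=e^{-2\pi ij/d}$. For $d=4$, this is the spectrum of the third two-qubit test of Ref. [4]. Both $\Gamma$ and $\Gamma_*$ are of order $d^2\ln d$.
2. Take a Haar-random $E$. Its smallest gap is of order $d^{-4/3}$ [17]. Its pair correlation at distance $g$ is $O(d^2\min\{1,d^2g^2\})$, so the mean of $\Gamma_*$ is $O(d^2\ln d)$.
3. Take the first spectrum and move one level to a distance $\Delta\le d^{-3}$ from a neighbor. Then $\Gamma$ is of order $1/\Delta$.

For any spectrum, the angles from each level to its $m$th successor add up to $2\pi m$. Convexity then gives $\Gamma\ge d^2\ln d/(2\pi)$. The table lists the order of $\epsilon N$ for $\epsilon\le c/\ln^3d$ and $G$ of order $\Gamma_*$.

| Spectrum | Tomography bound [6] | Theorem 1 | Lower bound |
|---|---|---|---|
| Worst case with gap $\Delta$ | $d^2/\Delta$ | $d\ln^{3/2}d/\Delta$ | $d\ln d/\Delta$ |
| 1. Equally spaced | $d^3$ | $d^2\ln^{3/2}d$ | $d^2\ln d$ |
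| 2. Haar-random, typical | $d^{10/3}$ | $d^2\ln^{3/2}d$ | $d^2\ln d$ |
| 3. One close pair | $d^2/\Delta$ | $\ln^{3/2}d/\Delta$ | $1/\Delta$ |

## 4. Conclusions

In this work, we have shown that one register, single-shot measurements and classical feedback suffice to find all eigenvectors with an infidelity that falls as $N^{-2}$. The cost is governed by the sum of the inverse gaps. For $\epsilon\le c/\ln^3d$, the protocol is optimal within a factor $\sqrt{\ln d}$ in the worst case, and within $\ln^{3/2}d$ for every spectrum. With ancillas and at high precision, Eq. (11) is tight up to a constant.

These results are analytical. The constants are not optimized and the circuits are deeper than those of Ref. [4], so we claim no advantage for a few hundred shots on noisy hardware. It remains open whether one register can attain Eq. (11), and whether Eq. (10) holds up to constant $\epsilon$.

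# Supplemental material

## A. Tools

We write $\|\cdot\|$ for the operator norm and $\|\cdot\|_1$ for the trace norm. Matrix error terms are in operator norm. We use four published results.

- **(F1)** [6] With one register and $O(d^2\ln(1/\delta)/\rho)$ uses, one can find a unitary within $\rho$ of $E$, up to a phase, with probability at least $1-\delta$.
- **(F2)** [18] The eigenvalues of two unitaries $U,U'$ can be paired so that partners differ by at most $\|U-U'\|$.
- **(F3)** [19] For Hermitian $d\times d$ matrices $B_a$ and independent random signs, $\Pr[\|\sum_a\pm B_a\|\ge x]\le2d\exp(-x^2/(2\|\sum_aB_a^2\|))$.
- **(F4)** [20] If a real $d\times d$ matrix has independent centered Gaussian entries whose variances $v_{jk}$ have row and column sums at most $\sigma^2$, then its mean norm is at most $C(\sigma+\max_{jk}\sqrt{v_{jk}\ln d})$.

We also use the elementary *residual bound*. Let $U$ be unitary, and let a unit vector $v$ satisfy $\|(U-\lambda)v\|\le\rho$. If all eigenvalues but one are at least $g$ from $\lambda$, then $v$ is within $\rho/g$ of the remaining eigenspace.

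The maps $\mathcal P_p$ commute and do not increase the norm. Hence

$$\mathcal N=\mathcal P_1+\mathcal P_2-\mathcal P_1\mathcal P_2,$$

which keeps exactly the pairs that share a block, has norm at most 3. For grids of width $w$, points that share an arc are at an angle below $w$. Points that share none are at an angle of at least $w/2$, and so at a distance of at least $w/\pi$.

The first part of the next lemma is a variant of a bound in Ref. [21].

**Lemma 1.** *Let $\Lambda=\mathrm{diag}(\lambda_j)$ be unitary, let $0<g\le2$, and let $M$ be supported on pairs with $|\lambda_j-\lambda_k|\ge g$. Define $\mathcal X(M)_{jk}=M_{jk}/(\bar\lambda_j\lambda_k-1)$ on these pairs and zero elsewhere. Then*

$$\Lambda^{-1}\mathcal X(M)\Lambda-\mathcal X(M)=M,\qquad\|\mathcal X(M)\|\le C\|M\|/g .\tag{A1}$$

*If $M$ and $Y$ are anti-Hermitian and $\|M\|\le4\|Y\|$, then $X=\mathcal X(M)$ is anti-Hermitian and*

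$$e^{-X}\Lambda e^Ye^X=\Lambda\big[I+Y-M+O\big((\|X\|+\|Y\|)\|Y\|\big)\big].\tag{A2}$$

*Proof.* The identity and the anti-Hermiticity hold entry by entry. Expand

$$h(\theta)=\frac{e^{-i\theta}-1}{\max\{|e^{i\theta}-1|,g\}^2}=\sum_nc_ne^{in\theta},$$

so that $\mathcal X(M)=\sum_nc_n\Lambda^{-n}M\Lambda^n$. On $[-\pi,\pi]$ we have $|h|\le C/\max\{|\theta|,g\}$ and $|h'|\le C/\max\{|\theta|,g\}^2$. Parseval's identity gives $\sum_n(1+g^2n^2)|c_n|^2\le C/g$. Since $\sum_n(1+g^2n^2)^{-1}\le C/g$, Cauchy–Schwarz gives $\sum_n|c_n|\le C/g$.

For Eq. (A2), use $e^{-X}\Lambda=\Lambda e^{-X-M}$. Duhamel's formula gives $e^{-X-M}=e^{-X}-M$ up to the stated error, and $e^{-X}e^Ye^X=I+Y$ up to the same error. ∎

Now fix a symmetric set of pairs $j\ne k$. Summing only over this set, put $\gamma_j=\sum_k1/g_{jk}$ and $\Gamma'=\sum_j\gamma_j$. Let $\mathcal K$ be the real space of Hermitian matrices supported on the set. It has an orthonormal basis $T_a$ with two elements for each unordered pair,

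$$\frac{|j\rangle\langle k|+|k\rangle\langle j|}{\sqrt2},\qquad \frac{i(|j\rangle\langle k|-|k\rangle\langle j|)}{\sqrt2}.$$

We write $K=\sum_aK_aT_a$, and $g_a$ for the gap of the pair of $a$. On $L^2(\mathcal K)$, let $P_a=-i\partial/\partial K_a$ and $P=\sum_aP_aT_a$. The $P_a$ commute, so a wave function gives $P$ a probability distribution on $\mathcal K$.

**Lemma 2.** *For $\beta>0$ there is a wave function $\phi_\beta$ under which the $K_a$ are independent, symmetric and bounded by numbers $\kappa_{jk}$, with*

$$\sum_k\kappa_{jk}^2/g_{jk}^2\le\beta^2\ \text{ for all }j,\qquad \mathbb E\|P\|_1\le\pi\Gamma'/\beta .$$

*Proof.* Take $\kappa_{jk}^2=\beta^2g_{jk}/\max\{\gamma_j,\gamma_k\}$ and the product of the functions $\kappa_{jk}^{-1/2}\cos(\pi K_a/2\kappa_{jk})$ on $|K_a|\le\kappa_{jk}$. Then $\mathbb E|P_{jk}|^2=\pi^2/(4\kappa_{jk}^2)$. Write $P=P'+P'^\dagger$, placing each pair in the column of its label with larger $\gamma$. Column $j$ of $P'$ has mean squared norm at most $\pi^2\gamma_j^2/(4\beta^2)$, and $\|P'\|_1$ is at most the sum of the column norms. ∎

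## B. Derivation of Theorem 1

Here constants in $O(\cdot)$ are independent of $q$, while those in $O_q(\cdot)$ may depend on it. A large $C_0$ makes $L^2\eta$ as small as needed in terms of $q$. Note also that $\eta/t_s=w_s/(2\pi R)\ll w_s$.

We prove by induction that, up to a global phase,

$$E=W_s\Lambda_se^{Y_s}W_s^\dagger,\qquad W_s=e^{X_1}\cdots e^{X_{s-1}},\qquad\|Y_s\|\le\eta/t_s .\tag{B1}$$

Here $\Lambda_s$ is unitary, is diagonal in the basis $D_s|j\rangle$, and agrees with $V_s$ on active labels. The operators $Y_s$ and $X_r$ are anti-Hermitian. For $r<s$,

$$\|\Lambda_{r+1}-\Lambda_r\|\le5\eta/t_r,\qquad\|[\Lambda_r,X_r]\|\le4\eta/t_r,\qquad\|X_r\|=O_q(\eta),\tag{B2}$$

and $X_r$ connects only eigenvalues of $\Lambda_r$ that are at least $w_r/4$ apart. In particular, $\|\Lambda_s-\Lambda_r\|\le10\eta/t_r$.

The case $s=1$ is (F1). For the inductive step we work in the basis $D_s|j\rangle$, and we drop the index $s$ and the unobservable phase.

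**Step 1: labels that share no block are $w/4$ apart in $\Lambda$.** This is clear for two active labels. Otherwise, let $j$ become inactive at stage $r\le s$, no later than $k$. The vector $D_s|k\rangle$ lies in the span of the other labels that were active when stage $r$ began. Their eigenvalues in $\Lambda_r$ are at least $w_r/\pi$ from that of $j$. Therefore $|\lambda_j-\lambda_k|\ge w_r/\pi-20\eta/t_r\ge w/4$.

**Step 2: earlier rotations are negligible inside a block.** Let $\Pi$ project on an active block, and choose $z$ with $\|(\Lambda-z)\Pi\|\le w/2$. For $r<s$, let $\Pi'$ project on the eigenvalues of $\Lambda_r$ at distance below $w_r/8$ from $z$. Then $\Pi'X_r\Pi'=0$. For $T=(I-\Pi')\Pi$,

$$\frac{w_r}8\|T\|\le\|(\Lambda_r-z)T\|\le\frac{10\eta}{t_r}+\frac w2\|T\| .$$

For $q\ge8$ this gives $\|T\|=O_q(\eta)$. Hence $\|\Pi X_r\Pi\|\le2\|T\|\|X_r\|=O_q(\eta^2)$.

**Step 3: the circuit amplifies $Y$.** Expanding the products,

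$$(\Lambda e^Y)^t=\Lambda^t\Big[I+\sum_{n=0}^{t-1}\Lambda^{-n}Y\Lambda^n+O(\eta^2)\Big],\qquad W=I+\sum_{r<s}X_r+O_q(L^2\eta^2).$$

Inside an active block, $\Lambda^{-n}Y\Lambda^n$ differs from $Y$ by at most $tw\|Y\|=2\pi\|Y\|/q^2$. With Step 2, we obtain $\Pi A\Pi=\Pi+t\,\Pi Y\Pi+O(\eta/q^2)$.

Averaging over the signs gives $\mathbb EB=(\mathcal P_pA)^R$. Since $R\eta=q^{-2}$, on the span of the active labels we have

$$\mathbb EB=I+Rt\,\mathcal P_pY+O(q^{-4}),\qquad \mathbb E(B-I)(B-I)^\dagger=2I-\mathbb EB-\mathbb EB^\dagger=O(q^{-4}).\tag{B3}$$

**Step 4: the shots estimate $\mathcal NY$.** For an output state $\varrho$, the vector $\zeta$ has density $\langle\zeta|\varrho|\zeta\rangle$ relative to independent uniform phases. Thus $\mathbb E\zeta_k\bar\zeta_j=\varrho_{kj}$ for $k\ne j$.

For input $|j\rangle$, this mean is the $(k,j)$ entry of

$$\mathbb E(B-I)+\mathbb E\big[(B-I)\,(\mathcal P_0B-I)^\dagger\big].$$

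On the active labels, the second term is $O(q^{-4})$ by Eq. (B3) and the inequality $\|\mathbb EMM'\|^2\le\|\mathbb EMM^\dagger\|\,\|\mathbb EM'^\dagger M'\|$. So $\mathbb EH_p=Rt(\mathcal P_p-\mathcal P_0)Y+O(q^{-4})$ for $p=1,2$.

For the superposition input $\varrho_0$, expand $\mathbb EB\varrho_0B^\dagger$ in $B-I$ and use $\varrho_0\le I$ in the quadratic term. Equation (B3) gives $\mathbb E(H_0)_{jj}=Rt(Y_{jj}-Y_{oo})+O(q^{-4})$.

We turn to the fluctuations. For a unit vector $v$, Hoeffding's inequality makes $\langle v|\zeta\rangle$ sub-Gaussian under uniform phases. The density of $\zeta$ has second moment at most 2, so by Cauchy–Schwarz this remains true under the actual distribution.

Let $M$ be the fluctuation of a block of size $m$, with $n$ shots per column. The shots are independent, so $\Pr[|\langle v|M|v'\rangle|\ge x]\le Ce^{-cnx^2}$ for unit vectors $v,v'$. A union bound over two $1/4$-nets, each of size at most $9^{2m}$, gives $\|M\|\le q^{-4}$ except with probability $e^{-\ell}$. The same holds for each entry of $H_0$. There are at most $2dL$ such events in the protocol, so their total failure probability is at most $\delta/2$.

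Inserting these estimates in Eq. (8), on the active labels we obtain

$$\hat Y=\mathcal NY-Y_{oo}I+O\big(\eta/(q^2t)\big).\tag{B4}$$

**Step 5: the error contracts.** For the analysis, extend $\hat Y$ to an operator $\tilde Y$ with diagonal entries $Y_{jj}-Y_{oo}$ on the inactive labels. Then $\tilde Y$ obeys Eq. (B4) on the whole space. Put

$$\Lambda_{s+1}=\Lambda e^{\tilde Y},\qquad X_s=\mathcal X(Y-\mathcal NY).$$

The action makes $\Lambda_{s+1}$ diagonal in the new basis and equal to $V_{s+1}$ on active labels. Equation (B4), Step 1 and Lemma 1 give Eq. (B2) and the support condition for $r=s$. By Eq. (A2),

$$e^{-X_s}\Lambda e^Ye^{X_s}=\Lambda\big[I+\mathcal NY+O_q(\eta^2/t)\big]=e^{Y_{oo}}\Lambda_{s+1}e^{Y_{s+1}},$$

with $\|Y_{s+1}\|=O(\eta/(q^2t))$. For large $q$ this is at most $\eta/t_{s+1}$, which closes the induction.

**Step 6: the output is accurate.** Suppose that the protocol stops at stage $s$. Let $v=D_s|j\rangle$, with $\Lambda v=\lambda v$. By Step 1, (F2) and the residual bound, $v$ is within $O_q(\eta)$ of an eigenvector of $\Lambda e^Y$, a different one for each $j$. Hence $Wv$ is equally close to an eigenvector of $E$.

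To bound $\|Wv-v\|$, we show that the vectors $X_rv$ are nearly orthogonal. Lemma 1, applied to $X_r$, gives an operator $J_r$ with $[\Lambda_r,J_r]=X_r$ and $\|J_r\|=O_q(\eta t_r)$. Replacing $\Lambda_r$ by $\Lambda$ here and in Eq. (B2) yields

$$X_rv=(\Lambda-\lambda)J_rv+O_q(\eta^2),\qquad\|(\Lambda-\lambda)X_rv\|=O(\eta/t_r).$$

Since $\Lambda-\lambda$ is normal, it follows that $|\langle X_rv|X_{r'}v\rangle|=O_q(\eta^2q^{r-r'}+\eta^3)$ for $r\le r'$. Summing and using $L^2\eta\le1$, we find $\|Wv-v\|=O_q(\sqrt L\,\eta)$. By Eq. (5), the total error is at most $\epsilon$.

**Step 7: the cost.** By Eq. (B1) and (F2), the labels can be paired with the true levels so that labels sharing a block have a true gap of at most $2w_s$. Since $t_L\ge G\ge2/\Delta$, we have $2w_L<\Delta$, and the protocol stops by stage $L$.

The number of shots in stage $s$ is at most

$$C\big(\#\{(j,k):j\ne k,\ g_{jk}\le2w_s\}+\ell\,\#\{j:\Delta_j\le2w_s\}\big),$$

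which gives the shot count in the theorem. Each shot takes $Rt_s\le R/w_s$ uses, and $\sum_{s:\,2w_s\ge g}1/w_s\le4/g$. The stages therefore cost at most $CR(\Gamma+\ell\sum_j1/\Delta_j)\le CRG\ln(1/\delta)$. The start costs $O(d^2t_1\ln(1/\delta)/\eta)$, and $d^2t_1\le5G$. This proves Eq. (9). ∎

*Unknown $G$.* Steps 1–6 do not use $G\ge\Gamma_*$. We can try $G=2^id^2$ with failure probability $\delta/(2i^2)$ for $i=1,2,\dots$, abandoning a run that exceeds Eq. (9) or does not stop by stage $L$. Equation (9) then holds with $G=\Gamma_*$, after adding $O(\ln\ln(3+\Gamma_*))$ to $\ln(1/\delta)$.

*Degenerate spectra.* Suppose that distinct eigenvalues are known to be at least $\Delta$ apart. Count each vanishing gap as $\Delta$ in Eq. (3), and stop also when $t_s\ge1/\Delta$. The executed stages have $\sum_st_s\le2/\Delta$, so the cost bound persists. At this new stopping point $\|Y\|\le\eta\Delta$, so the residual bound and the estimate of $\|Wv-v\|$ place every column within $\epsilon$ of an eigenspace of $E$.

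## C. Derivation of Theorem 2

We place the unknown parameters in a quantum register. Each use of $E$ raises the mean of $\|P\|_1$ by at most a constant, while an accurate answer forces this mean to be of order $\Gamma/\epsilon$.

Let $b\ge2$ be a constant to be chosen at the end. The largest distance between matched eigenprojectors, minimized over matchings, is a metric on bases. Repeat the strategy $O(\ln b)$ times and select an output within $2\epsilon$ of more than half of the outputs. The result is $3\epsilon$-accurate except with probability $b^{-2}$, and it takes $N'=O(N\ln b)$ uses. We defer all measurements to the end.

**Step 1: a family with fixed spectrum.** Let $\Lambda=\mathrm{diag}(z_j)$. In this appendix $w_s=2\pi2^{-s}$ for $s\ge0$, and $\mathcal N_s$ is the map $\mathcal N$ for the points $z_j$ and width $w_s$. The sets of pairs kept by these maps are nested, and $\mathcal N_0$ keeps all pairs. Hence $\mathcal R_s=\mathcal N_s-\mathcal N_{s+1}$ has norm at most 6 and selects pairs with $w_s/(2\pi)\le g_{jk}\le w_s$.

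Let $s_0$ be the largest $s$ with $w_s\ge8d^2/\Gamma$, or zero if there is none. Define $\mathcal K$ by the pairs $j\ne k$ kept by $\mathcal N_{s_0}$. Discarded pairs have $g_{jk}\ge2d^2/\Gamma$, so $\Gamma'\ge\Gamma/2$. Since $w_{s_0}<16d^2/\Gamma$ and $\Delta\ge2/\Gamma$, at most $L=1+\log_2(8d^2)$ of the maps $\mathcal R_s$ with $s\ge s_0$ are nonzero. For $K\in\mathcal K$, put

$$X_s=\mathcal X(i\mathcal R_sK),\qquad X=\sum_{s\ge s_0}X_s,\qquad U=e^{X_{s_0}}e^{X_{s_0+1}}\cdots,\qquad E(K)=U\Lambda U^\dagger .$$

We draw $K$ from $|\phi_{b\epsilon}|^2$, so every column of $X$ has norm at most $b\epsilon$. Call $K$ *good* if, for all $s$,

$$\|X_s\|\le x,\qquad\|\mathcal R_sK\|\le w_sx,\qquad x=Cb\epsilon\sqrt{\ln(bd)} .$$

Applying (F3) to the signs of the $K_a$ shows that $K$ is good except with probability $1/(b^2L^2d)$. For fixed $b$, a small $c$ in the hypothesis on $\epsilon$ ensures that

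$$b\epsilon\le1/10,\qquad L^2x\le1,\qquad L^2x^2\le\epsilon .\tag{C1}$$

**Step 2: each use makes bounded progress.** Prepare the register $K$ in $\phi_{b\epsilon}$ and let it control $E(K)$. The distribution of $K$ never changes. Let $f(P)=\|P\|_1$. All states below have compact support in $K$ and square-integrable first derivatives, so they lie in the domain of $f$.

Almost everywhere, the gradient $\nabla f$ in $\mathcal K$ is the image under $\mathcal N_{s_0}-\mathcal P_0$ of a matrix of norm at most one. Thus $\|\nabla f\|\le4$. From $[f,K_a]=-i\partial_af$ we obtain $M_s:=[f,X_s]=\mathcal X(\mathcal R_s\nabla f)$. By Lemma 1,

$$\|M_s\|\le C/w_s,\qquad\|[M_s,\Lambda]\|\le C,\qquad\Big\|\sum_s[M_s,\Lambda]\Big\|=\|\nabla f\|\le4 .$$

Set $W_{s,y}=e^{yX_s}e^{X_{s+1}}\cdots$. Duhamel's formula gives

$$U^\dagger[f,E]U=\sum_s\int_0^1\big[W_{s,y}^\dagger M_sW_{s,y},\Lambda\big]\,dy .\tag{C2}$$

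Each integrand equals $W^\dagger[M_s,\Lambda]W+W^\dagger M_s[W,\Lambda]+[W^\dagger,\Lambda]M_sW$. For good $K$,

$$\|W_{s,y}-I\|\le Lx,\qquad \|[W_{s,y},\Lambda]\|\le\sum_{r\ge s}\|\mathcal R_rK\|\le2w_sx .$$

Between states supported on good $K$, Eq. (C2) is therefore bounded by $4+CL^2x\le C$.

On the whole support of $\phi_{b\epsilon}$ we have $\|\mathcal R_rK\|\le w_r\sqrt d$, which gives the cruder bound $CL\sqrt d$. The part of the state outside the good set has norm at most $1/(bL\sqrt d)$, so it also contributes at most $C$.

One use thus changes $\langle f\rangle$ by $|\langle E\Psi|[f,E]\Psi\rangle|\le C$. The same bound holds for inverse and controlled uses, and known gates commute with $f$. By Lemma 2, the final state satisfies

$$\mathbb E\|P\|_1\le\frac{\pi\Gamma'}{b\epsilon}+CN'.\tag{C3}$$

**Step 3: the output estimates $K$.** Let $\hat K$ be a good parameter for which the output is $3\epsilon$-accurate, or zero if none exists.

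Suppose that $K$ is good and the strategy succeeds. Both $U(K)$ and $U(\hat K)$ are within $Lx\le1/6$ of $I$, so their columns are matched without relabeling, and their $j$th projectors differ by at most $6\epsilon$. By Eq. (C1) and $X_{jj}=0$,

$$U|j\rangle\langle j|U^\dagger|j\rangle=|j\rangle+X|j\rangle+O(\epsilon).$$

Each column of $X(K)-X(\hat K)$ therefore has norm $O(\epsilon)$. In the remaining cases, which have probability at most $2b^{-2}$, the norm is at most $2b\epsilon$. Hence, for every $j$,

$$\mathbb E\sum_k|K_{jk}-\hat K_{jk}|^2/g_{jk}^2\le C\epsilon^2,\tag{C4}$$

with $C$ independent of $b$.

**Step 4: an uncertainty relation.** The estimate $\hat K_a$ acts on the output register and commutes with $P$. For a bounded real function $F_a(P)$ with bounded derivative, Robertson's inequality reads

$$\mathbb E\,\partial_aF_a\le2\sqrt{\mathbb E(K_a-\hat K_a)^2\;\mathbb EF_a^2}.\tag{C5}$$

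For $\gamma_j>0$, let $\mu_j$ be the least integer power of two with $\mu_j\ge\gamma_j$. For a coordinate $a$ of the pair $j,k$, let $\mu_a=\max\{\mu_j,\mu_k\}$. Fix $\nu>0$. Let $h_\mu$ be smooth, nondecreasing and Lipschitz, equal to the identity on $[-\nu\mu,\nu\mu]$, and bounded by $2\nu\mu$. We choose

$$F_a=\mathrm{tr}\,[T_a\,h_{\mu_a}(P)].$$

Let $Q_\mu$ project on the eigenvalues of $P$ of modulus above $\nu\mu$. By the Daleckii–Krein formula [22], $\partial_aF_a$ is the sum of the squared moduli of the entries of $T_a$ in the eigenbasis of $P$, weighted by divided differences of $h_{\mu_a}$. These weights are nonnegative, and they equal one between eigenvectors outside $Q=Q_{\mu_a}$. Therefore

$$\partial_aF_a\ge\mathrm{tr}\,[(I-Q)T_a(I-Q)T_a]\ge1-Q_{jj}-Q_{kk}.$$

Every label in a pair with $\mu_a=\mu$ has $\gamma_j\le\mu$. Summing over the powers of two $\mu$, we find

$$\sum_a\frac{\partial_aF_a}{g_a}\ge\Gamma'-2\sum_\mu\mu\,\mathrm{tr}\,Q_\mu\ge\Gamma'-\frac{4\|P\|_1}\nu .\tag{C6}$$

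Now assign each $a$ to a label $j$ of its pair with $\mu_j=\mu_a$. The coordinates assigned to $j$ satisfy $\sum_aF_a^2\le2\|h_{\mu_j}(P)|j\rangle\|^2\le32\nu^2\gamma_j^2$. Divide Eq. (C5) by $g_a$, sum over $a$, and apply Cauchy–Schwarz and Eq. (C4) for each $j$. With Eq. (C6), this gives

$$\Gamma'-\frac4\nu\,\mathbb E\|P\|_1\le C_1\nu\epsilon\,\Gamma',$$

where $C_1\ge1$ is independent of $b$.

The choice $\nu=1/(2C_1\epsilon)$ yields $\mathbb E\|P\|_1\ge\Gamma'/(16C_1\epsilon)$. With $b=32\pi C_1$, Eq. (C3) gives $CN'\ge\Gamma'/(32C_1\epsilon)$. This proves Eq. (10). ∎

## D. Derivation of Theorem 3

It suffices to reach accuracy $O(\epsilon)$ and then rescale $\epsilon$.

**Step 1: reduction to a linear problem.** Apply (F1) with $\rho=d^2\epsilon/G$ and $\delta=1/100$, at cost $O(G/\epsilon)$. In the eigenbasis of the estimate $\Lambda$, we have $E=\Lambda e^{iK_0}$ up to a phase, with $\|K_0\|=O(\rho)$. By Eq. (4), $(\rho/\Delta)^2\le d^4\epsilon^2\le c\epsilon$. By (F2), the gaps of $\Lambda$ are within a factor of two of the true gaps, and we use these known gaps from now on.

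Let $K$ be the off-diagonal part of $K_0$, and let $X=\mathcal X(iK)$. By Eq. (A2), $e^{-X}Ee^X$ is within $O(\rho^2/\Delta)$ of a diagonal unitary. By (F2) and the residual bound, $e^X$ is $O(\epsilon)$-accurate.

Suppose that we find $\hat K$ such that $\hat X=\mathcal X(i\hat K)$ differs from $X$ by $O(\epsilon)$ in every column. Both matrices then have norm $O(d^2\epsilon)$, so their second-order terms are $O(\epsilon)$. The output $e^{\hat X}$ is thus $O(\epsilon)$-accurate.

**Step 2: phase kickback.** Given a density matrix $\sigma$, prepare a purification, apply $\Lambda^{-1}E$, and undo the preparation. The return amplitude is $\mathrm{tr}(\sigma e^{iK_0})=e^{i\,\mathrm{tr}\,\sigma K_0}+O(\rho^2)$. Doing this on $n$ fresh registers produces the phase $e^{in\,\mathrm{tr}\,\sigma K_0}$, with an error $O(\sqrt n\rho)$ in the state. For $n=O(G/\epsilon)$ we have $n\rho^2=O(d^4\epsilon/G)$, which a small $c$ makes as small as we wish. Using $E^\dagger\Lambda$ instead reverses the phase.

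Let $\mathcal K$ contain all pairs $j\ne k$. Prepare a control register in an even wave function $\phi$, and let its momentum $P$ select $\sigma$. If this produces the phase $e^{i\,\mathrm{tr}PK}$, up to a factor independent of $P$, then the position is translated by $-K$. Measuring it gives an estimate $\hat K$ whose error has density $|\phi|^2$.

It is enough to produce the phase outside a set of momenta of probability $10^{-4}$, since this changes the state by at most $0.02$. The control register can be truncated and discretized with arbitrarily small error and no further uses of $E$.

**Step 3: part (a).** Take $\phi=\phi_\epsilon$ from Lemma 2. Every column of $\hat X-X$ then has norm at most $\epsilon$. By Markov's inequality, $\|P\|_1\le2n$ with the required probability for some $n=O(G/\epsilon)$.

The positive and negative parts $P_\pm$ of $P$ have equal traces. So $\sigma_\pm=(P_\pm+\alpha I)/n$ are density matrices for a common $\alpha\ge0$. Forward uses on $\sigma_+$ and inverse uses on $\sigma_-$ produce the phase $e^{i\,\mathrm{tr}PK}$.

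**Step 4: part (b).** Put

$$\gamma_j^*=\gamma_j+\frac{\ln d}{\Delta_j},\qquad v_{jk}=\frac1{g_{jk}\sqrt{\gamma_j^*\gamma_k^*}} .$$

Clearly $v_{jk}\le1/\ln d$. To bound the row sums, fix $j$ and $\mu>0$. Among the labels $k\ne j$ with $\gamma_k\le\mu$, if there are any, let $k_0$ be the closest to $j$. All these labels satisfy $g_{k_0k}\le2g_{jk}$, so their sum of $1/g_{jk}$ is at most $2\gamma_{k_0}\le2\mu$. Therefore

$$\sum_k\frac1{g_{jk}\sqrt{\gamma_k}}\le\frac12\int_0^\infty\mu^{-3/2}\min\{2\mu,\gamma_j\}\,d\mu=2\sqrt{2\gamma_j},$$

and $\sum_kv_{jk}\le2\sqrt2$.

Take a real Gaussian $\phi$ with position variances $\epsilon^2g_{jk}^2v_{jk}$. Its momentum variances are $\gamma_j^*\gamma_k^*v_{jk}/(4\epsilon^2)$. The matrices with entries $(\hat X-X)_{jk}/\epsilon$ and $\epsilon P_{jk}/\sqrt{\gamma_j^*\gamma_k^*}$ thus have Gaussian entries of variance at most $v_{jk}$. Applying (F4) to the real and imaginary parts of their upper triangles shows that both have mean norm $O(1)$.

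By Markov's inequality, each of the bounds $\|\hat X-X\|=O(\epsilon)$ and $S+P\ge0$ holds except with probability $10^{-4}$, where $S=(C/\epsilon)\,\mathrm{diag}(\gamma_j^*)$. Adjust $C$ so that $n=\mathrm{tr}\,S=O(G/\epsilon)$ is an integer. Forward uses on $\sigma=(S+P)/n$ produce the phase $e^{i\,\mathrm{tr}\,SK_0}e^{i\,\mathrm{tr}PK}$, whose first factor does not depend on $P$.

In both parts, the failure probabilities add up to less than $1/3$. ∎
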